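# A short proof of Popovych's O\*-representability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popovych proved that a \*-algebra with a strictly non-expanding Gröbner basis carries an inner product for which its regular representation is a faithful \*-representation. We give a short proof in which positivity follows from one use of the triangle inequality. It uses only one of the theorem's two hypotheses. The other, the non-expanding condition itself, turns out to be automatic.

## 1. The theorem and its history

### Notation

Let $F$ be the free complex \*-algebra on $x_1,\dots,x_m$. It may be taken with or without a unit. Order the words in the letters $x_i,x_i^*$ first by length and then lexicographically. Let $I$ be a \*-ideal of $F$, and put $A=F/I$.

A word is *normal* if it is not the greatest word of a nonzero element of $I$. Let

$$N=\{w_1<w_2<\cdots\}$$

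be the set of normal words. If $S$ is a Gröbner basis of $I$, these are the words containing no leading word of $S$. In [3] the set $N$ is called $BW$.

We use two elementary facts.

* **(N1)** $N$ is a basis of $A$. Every word $w$ equals in $A$ a linear combination of normal words $\le w$, called its *normal form*.
* **(N2)** Subwords of normal words are normal.

Indeed, no nonzero combination of normal words lies in $I$, while each non-normal word is congruent to a combination of smaller words. This gives (N1). If $w$ is the greatest word of $f\in I$, then $pwq$ is the greatest word of $pfq\in I$. This gives (N2).

Popovych calls a Gröbner basis of $I$ *strictly non-expanding* if both of the following hold.

* **(Sq)** If $w\in N$, then $ww^*\in N$.
* **(NE)** If $u,v,w\in N$, $u\neq v$, and $ww^*$ occurs in the normal form of $uv^*$, then $w<\max(u,v)$.

Under (Sq), the words $w_jw_j^*$ are distinct elements of the basis $N$. Given positive weights $a_1,a_2,\dots$, define a linear functional $\varphi$ on $A$ by

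$$\varphi(w_jw_j^*)=a_j,\qquad \varphi=0\ \text{ on all other normal words},$$

and put

$$\langle f,g\rangle=\varphi(fg^*).$$

This is exactly the form $\langle\cdot,\cdot\rangle_\xi$ of [3], with $\xi=(a_j)$.

### Statement

**Theorem.** *Assume (Sq). Then there are positive integers $a_1,a_2,\dots$ such that $\langle\cdot,\cdot\rangle$ is an inner product on $A$, and the right regular representation $L_zf=fz$ is a faithful \*-representation on this pre-Hilbert space. In particular, $A$ is O\*-representable, that is, \*-isomorphic to a \*-algebra of operators on a pre-Hilbert space.*

### Previous work

With both hypotheses (Sq) and (NE), this is the main theorem of Popovych [3, Theorems 5 and 6]. It first appeared in a preprint of Popovych and Vynogradov [4], and it extends Popovych's earlier result on monomial \*-algebras.

The two papers give the same proof, and I know of no other. It shows by induction that the leading principal minors of the Gram matrix can be made positive. Each minor is expanded along its last row, and (NE) controls its dependence on the newest weight. The proof then applies Sylvester's criterion, the GNS construction, and a leading-word argument for faithfulness. Both papers also give several case analyses for verifying (NE), and [4] remarks that the hypothesis is hard to check in examples.

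For ideals generated by polynomials in the unstarred letters and their adjoints, Cimprič, Helton, McCullough and Nelson [2] construct a positive functional by an induction on degree with positive definite matrices.

### What is new

1. **One hypothesis disappears.** The proof never uses (NE). Section 3 shows that (NE) follows from (Sq), so the case analyses are never needed in order to apply the theorem.
2. **Positivity is a single inequality.** No determinants, Schur complements or positivity criteria for matrices are used, and positivity is not proved by induction. Faithfulness then follows from positivity.
3. **The weights are explicit.** Any weights satisfying (2) below will do.

The functional $\varphi$ and the idea of choosing its weights successively are from [3, 4]. The principle that fast enough growth forces positivity goes back at least to Boas [1]. Scaling by the largest coordinate is the classical device for diagonally dominant matrices.

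## 2. Proof of the theorem

**Symmetry.** If $w$ is normal, then so is $w^*$, being a subword of $ww^*$. Thus the involution permutes the basis $N$ and fixes each $w_jw_j^*$. Hence $\varphi(f^*)=\overline{\varphi(f)}$, and the form is Hermitian for every choice of weights.

**The weights.** We have

$$w_iw_j^*<w_kw_k^*\qquad\text{whenever } i<j\le k. \tag{1}$$

Indeed, either the left side is shorter, or $w_i,w_j,w_k$ have equal length and the first halves decide. By (1) and (N1), for $i<j$ the number $g_{ij}=\varphi(w_iw_j^*)$ depends only on $a_1,\dots,a_{j-1}$. We may therefore put successively

$$a_j=t_j^2,\qquad\text{where $t_j$ is any integer with}\quad t_j>2^j\sum_{i<j}|g_{ij}|. \tag{2}$$

In particular $t_j\ge1$.

**Positivity.** Let $f=\sum c_jw_j\ne0$, scaled so that $\max_j t_j|c_j|=1$. Then $|c_ic_j|\le 1/t_j$ for all $i,j$, so

$$
\langle f,f\rangle
=\sum_j t_j^2|c_j|^2+2\operatorname{Re}\sum_{i<j}c_i\overline{c_j}\,g_{ij}
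\;\ge\;1-2\sum_{j\ge2}\frac1{t_j}\sum_{i<j}|g_{ij}|
\;>\;1-2\sum_{j=2}^{\infty}2^{-j}=0 .
$$

**The representation.** Since $\langle fz,g\rangle=\varphi(fzg^*)=\langle f,gz^*\rangle$, the adjoint of $L_z$ is $L_{z^*}$. If $z\neq0$, then $\varphi(L_zz^*)=\langle z^*,z^*\rangle>0$, so $L_z\ne0$. ∎

As usual, the right regular representation reverses products. For an embedding that preserves them, use left multiplication and the inner product $\varphi(g^*f)=\langle g^*,f^*\rangle$.

## 3. Complements

The proof of the theorem is complete. This section shows how it simplifies the applications.

### Checking the hypothesis

Let $M$ be the set of non-normal words all of whose proper subwords are normal. These are the leading words of any minimal Gröbner basis of $I$. A word is normal exactly when it contains no member of $M$.

Following Lance and Tapper (see [6]), a word is *unshrinkable* if it neither begins nor ends with a word $dd^*$ with $d$ nonempty.

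**Proposition.** *The following are equivalent.*

* (a) *Both (Sq) and (NE) hold.*
* (b) *(Sq) holds.*
* (c) *$M^*=M$, and every word in $M$ is unshrinkable.*

*Proof.* Clearly (a) implies (b).

(b)⇒(a). For $u<v$, condition (NE) follows from (1) and (N1). The involution permutes $N$ and fixes $ww^*$. So the coefficients of $ww^*$ in the normal forms of $uv^*$ and $vu^*$ are complex conjugates. This settles the case $u>v$.

(b)⇒(c). We saw that $N^*=N$, and so $M^*=M$. Suppose that $s\in M$ is shrinkable. Replacing $s$ by $s^*$ if necessary, write $s=udd^*$ with $d$ nonempty. The proper subword $ud$ is normal, but $(ud)(ud)^*=su^*$ is not. This contradicts (Sq).

(c)⇒(b). Let $w\in N$. Then $w^*\in N$, because $M^*=M$. So any $s\in M$ occurring in $ww^*$ crosses the midpoint. It therefore has the form $s=pq^*$, where $p$ and $q$ are nonempty suffixes of $w$. Either $p=rq$ or $q=rp$, for a possibly empty word $r$. Then $s=rqq^*$ or $s=pp^*r^*$, contradicting unshrinkability. ∎

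The last implication is the combinatorial fact used in [3, §4]. The proposition shows that only the leading words of the relations ever need to be inspected.

### Monomial algebras

Let $I$ be generated by a \*-closed set of unshrinkable words. Then $M$ consists of the minimal words of this set under the subword relation, so (c) holds. For all such algebras one can take the same weights,

$$a_j=4^{3^j}.$$

To see this, put $t_j=2^{3^j}$. For $i<j$, the number $g_{ij}$ is $0$ or one of $a_1,\dots,a_{j-1}$. For $j\ge2$ we have $2^j(j-1)\le 2^{2j-2}<t_{j-1}$. Hence

$$2^j\sum_{i<j}|g_{ij}|\le 2^j(j-1)\,t_{j-1}^2<t_{j-1}^3=t_j,$$

which is (2).

### \*-Doubles

The other main application in [3] is that the \*-double $B*B^*$ of a finitely generated algebra $B$ is O\*-representable.

Some care is needed here, because the condition $S^*=S$ used in [3, §4] does not imply $M^*=M$. For example, take $S=\{xy-yx,\ y^*x^*-x^*y^*\}$ with $x>y>x^*>y^*$. Then $M=\{xy,\ x^*y^*\}$, and (Sq) fails for $w=yx$.

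Our proof still applies, because it uses only two properties of the basis $w_1,w_2,\dots$:

* (i) The involution permutes the basis, and the $w_jw_j^*$ are distinct basis elements.
* (ii) If $i<j\le k$, then $w_kw_k^*$ does not occur in the expansion of $w_iw_j^*$.

Let $B=\mathbb C\langle x_1,\dots,x_m\rangle/J$ be unital and nonzero, adjoining a unit if necessary. Let $E$ be the set of nonempty normal words for $J$. The standard basis of the free product $B*B^*$ consists of $1$ and the alternating products of words from $E$ and $E^*$ (see [5, §2]). It satisfies (i). Enumerate it in any order of nondecreasing length.

For (ii) we use an observation from the proof of [3, Theorem 9]. A word is expanded in this basis by repeatedly rewriting its maximal unstarred or starred blocks. Each resulting word is either shorter or has its stars in the same positions.

Suppose that $w_kw_k^*$ occurs in $w_iw_j^*$, where $i<j\le k$. Then $w_i,w_j,w_k$ have the same length, and $w_iw_j^*$ has its stars in the same positions as $w_kw_k^*$. So exactly one of its two middle letters is starred, which makes $w_iw_j^*$ a basis word already. Hence $w_iw_j^*=w_kw_k^*$ as words, and $i=j=k$, a contradiction.

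Thus (ii) holds, and the argument of Section 2 shows that $B*B^*$ is O\*-representable.
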